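# Local spectral equidistribution for degree two Siegel cusp forms beyond the conductor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k\ge 6$ be even, let $N\ge1$, and put
$$R=kN,\qquad \ell=k-\tfrac32,\qquad c_k=\sqrt\pi(4\pi)^{3-2k}\Gamma(k-\tfrac32)\Gamma(k-2).$$
The space $\mathcal S_k(N)$ of degree two cusp forms for $\Gamma_0(N)$ has dimension about $R^3$. Its spinor $L$-functions have analytic conductor $\ll R^2$.

Fix an imaginary quadratic field of discriminant $-d$, with $w$ units and class group $\mathrm{Cl}(1)$ of order $h$, and fix a class character $\Lambda$. Put $d_\Lambda=1$ if $\Lambda^2=1$ and $d_\Lambda=2$ otherwise. We use the weights of [KST] and [D]:
$$\omega_f=c_k\Big(\frac d4\Big)^{-\ell}\frac{d_\Lambda}{wh}\,\frac{\big|\sum_{Q\in \mathrm{Cl}(1)}\overline{\Lambda(Q)}a(Q;f)\big|^2}{\|f\|^2}.$$
Here $\|f\|^2$ is the Petersson integral over $\Gamma_0(N)\backslash\mathbb H_2$, not divided by the volume.

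Let $S$ be a finite set of primes not dividing $N$. Sums over $f$ run over an orthogonal basis of eigenforms at these primes, with Satake parameters $(a_p,b_p)$. Let $\mu_S=\prod\mu_p$ be the limiting probability measure of [KST] and [D], the Plancherel measure of the Bessel model.

A *test function of size* $D=\prod_{p\in S}p^{d_p}$ is a polynomial $\varphi$ in the variables $a_p+a_p^{-1}$, $b_p+b_p^{-1}$ which, for each $p$, is symmetric and of degree at most $d_p$ in that pair. Write
$$\operatorname{Err}(\varphi)=\sum_f\omega_f\varphi(f)-\int\varphi\,d\mu_S,\qquad \|\varphi\|_2=\|\varphi\|_{L^2(\mu_S)} .$$

### Previous results

Dickson [D], extending the case $N=1$ of Kowalski, Saha and Tsimerman [KST], proved for product functions that
$$\operatorname{Err}(\varphi)\ll N^{-1}k^{-2/3}D^{1+\varepsilon}\|\varphi\|_\infty. \tag{1.1}$$
He deduced the weighted one-level density for Fourier support in $(-2/9,2/9)$. To my knowledge, (1.1) is still the best estimate stated in this generality.

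More is known for $N=1$ and $d=4$. The off-diagonal terms are negligible for $D<k^{2-\varepsilon}$ (Blomer [B], Zhao [Z]). Zhao obtained from this the support $(-1,1)$, the largest known. After averaging over $k\asymp K$ he reached $D<K^{5/2-\varepsilon}$.

Special smooth averages of off-diagonal terms are treated in the moment computations [B], [W], [BD]. Related equidistribution theorems, with other weights or in higher degree, are in [KL], [KT], [KWY].

### New results

**Theorem 1.** *There is $c=c(d)$ such that, for all even $k\geq6$, all $N$, and all test functions of size $D$,*

**(a)** $\displaystyle \operatorname{Err}(\varphi)\ll_{d,\varepsilon}D^\varepsilon\,(cD/R^2)^{\ell/2}\,\|\varphi\|_2$;

**(b)** $\displaystyle \operatorname{Err}(\varphi)\ll_{d,\varepsilon}(DR)^\varepsilon\Big(\frac{k^{1/6}}{R}+\frac{D^{1/2}}{R^2}+\frac{D}{R^{7/2}}\Big)\|\varphi\|_2$.

**(c)** *Let $d=4$ and $\delta>0$. If $R$ is large and $R^{2+\delta}\le P\le R^3$, then some test function of size $D\in(P,2P]$ has $\|\varphi\|_2=1$ and $|\operatorname{Err}(\varphi)|\gg_{\delta,\varepsilon} D^{1/2}R^{-2-\varepsilon}$.*

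Part (a) is the easy range, and (b) is the main result. It extends the range of equidistribution from $D<(Nk^{2/3})^{1-\varepsilon}$ to
$$D<(kN)^{7/2-\varepsilon},$$
with no averaging. By (c), it is optimal up to $R^\varepsilon$ for $k^{1/3}R^{2+\delta}\le D\le R^3$.

For the next two theorems take $d=4$ and a basis of eigenforms at all $p\nmid N$. For $(L,N)=1$ let $\Delta(L)=\sum_f\omega_fU^{L,1}(f)$, where $U^{L,1}$ is the Sugano polynomial satisfying $a(LI;f)=L^{\ell}U^{L,1}(f)a(I;f)$. Put
$$\Delta^\circ(L)=\frac{\pi}{\sqrt L}\sum_{0\ne(z)\subset N\mathbb Z[i]}\frac{K(I,LI;z)}{|z|^2}\,\Theta\Big(\frac{8\pi\sqrt L}{|z|}\Big),\qquad \Theta(X)=\int_0^XJ_{2\ell}(t)\,dt. \tag{1.2}$$
The sum is over ideals, $K$ is the Kloosterman sum of §2, and $z=a+bi$ is identified with $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$.

**Theorem 2.** *For all $N$ and all $P\ge2$,*
$$\sum_{\substack{2\le L\le P\\ (L,N)=1}}|\Delta(L)-\Delta^\circ(L)|^2\ll_\varepsilon (PR)^\varepsilon\Big(\frac P{R^3}+\frac{P^2}{R^6}\Big).$$

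So for $L\le R^3$, once the secondary term (1.2) is removed, there is on average square-root cancellation in the size of the family.

Now let $N$ be squarefree. We use the following properties of the spinor $L$-functions, whose conductors satisfy $q_f\le N^2$. They form the framework of [D, §§8–9]. The parts assumed there now follow from Arthur's transfer to $\mathrm{GL}_4$; see [S] and [W, §3].

- If $f$ is not of Saito–Kurokawa type, then $|a_p|=|b_p|=1$ for $p\nmid N$ [We], and the parameters at $p\mid N$ are at most $p^\theta$ for a fixed $\theta<1/2$. Also $L(s,\pi_f)$ is entire and has the usual functional equation, with gamma factor $\Gamma_{\mathbb C}(s+\frac12)\Gamma_{\mathbb C}(s+\ell)$.
- If $f$ is of Saito–Kurokawa type, then $L(s,\pi_f)=\zeta(s-\frac12)\zeta(s+\frac12)L(s,f_0)$ up to Euler factors at $p\mid N$. Here $f_0$ is an elliptic newform of weight $2k-2$ and level dividing $N$.

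Let $\log C_{k,N}$ be the $\omega_f$-average of $\log(k^2q_f)$. Write the nontrivial zeros as $\frac12+i\gamma_f$, where $\gamma_f$ need not be real.

**Theorem 3.** *Let $\Phi$ be an even Schwartz function with $\operatorname{supp}\widehat\Phi\subset(-\frac32,\frac32)$. Let $\log R\ll\mathcal L\le\log R^2$ and $\beta=(\log R^2)/\mathcal L$. Assume GRH for Dirichlet $L$-functions. Then, as $k+N\to\infty$ with $N$ squarefree,*
$$\sum_f\omega_f\sum_{\gamma_f}\Phi\Big(\frac{\gamma_f\mathcal L}{2\pi}\Big)=\frac{\log C_{k,N}}{\mathcal L}\,\widehat\Phi(0)-\frac12\int_{-\beta}^{\beta}\widehat\Phi(u)\,du+o(1).$$
*If $\operatorname{supp}\widehat\Phi\subset(-1,1)$, then GRH is not needed.*

For $N=1$, or more generally $\log N=o(\log k)$, take $\mathcal L=\log R^2$. The limit is then
$$\int\Phi(x)\Big(1-\frac{\sin2\pi x}{2\pi x}\Big)dx.$$
This extends Zhao's support from $1$ to $3/2$, past the discontinuity of the Fourier transform of the symplectic density.

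For general squarefree $N$, Dickson's scaling $\mathcal L=\log C_{k,N}$ gives his theorem with $2/9$ replaced by $1$. The symplectic limit with support $3/2$ follows whenever $\log C_{k,N}\sim\log R^2$. This asymptotic is expected in general, but I do not prove it.

A proof of GRH for Dirichlet $L$-functions has recently been announced (see [L]). I keep it as an explicit hypothesis. Theorems 1 and 2 are unconditional.

**Credit.** The special role of the moduli $z\in\mathbb Z[i]$ was found by Blomer [B], and in the level aspect by Waibel [W]. Merging two matrix variables, as in Lemma 5, is used in [BD], which also contains Lemma 3 for odd moduli. Optimal bounds for symplectic Kloosterman sums go back to Tóth [T]. Lemma 4 proves the particular form needed here.

**Notation.** $A\lessapprox B$ means $A\ll_{d,\varepsilon}\Pi^\varepsilon B$, where $\Pi$ is the product of $R$, $D$ (or $P$) and the summation variables in play. Infinite sums estimated in this way converge with a power to spare. We often use two facts: $\sum_{n\le X}(n,a)\ll a^\varepsilon X$, and only $O((aX)^\varepsilon)$ integers $n\le X$ divide a power of $a$. We write $[a,b,c]=\left(\begin{smallmatrix}a&b/2\\ b/2&c\end{smallmatrix}\right)$.

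## 2. The summation formula

For positive definite semi-integral $Q,T$ put
$$\mathcal P(Q,T)=\frac{2c_k}{(\det QT)^{\ell/2}}\sum_f\frac{\overline{a(Q;f)}a(T;f)}{\|f\|^2}.$$
Kitaoka's formula ([Ki], [CKM], with the constant corrected in [B, Lemma 1 and Remarks 1, 2]) states that $\mathcal P=\mathcal P_0+\mathcal P_1+\mathcal P_2$. The diagonal term is $\mathcal P_0=\#\{U\in \mathrm{GL}_2(\mathbb Z):UQU^t=T\}$.

The rank one term satisfies
$$\mathcal P_1\ll\sum_{s\ge1}\sum_{N\mid c}\sum_{U,V,\pm}\frac{|H|}{c^{3/2}s^{1/2}}\Big|J_\ell\Big(\frac{4\pi\sqrt{\det QT}}{cs}\Big)\Big|.$$
Here $U$ and $V$ run over the primitive representations of $s$ by $Q$ and $T$. Each $H$ has the form
$$H=\sideset{}{^*}\sum_{u\bmod c}\ \sum_{x\bmod c}e\Big(\frac{uF(x)+b\bar u+b'x}{c}\Big), \tag{2.1}$$
with $b,b'\in\mathbb Z$ and $F$ an integral quadratic polynomial of discriminant $-4\det Q$.

The rank two term is
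$$\mathcal P_2=8\pi^2\sum_{\substack{C\equiv0\ (N)\\ \det C\neq0}}\frac{K(Q,T;C)}{|\det C|^{3/2}}\mathcal J(x,y),\qquad \mathcal J(x,y)=\int_0^1J_\ell(xt)J_\ell(yt)\frac{t\,dt}{\sqrt{1-t^2}}.$$
Here $0<x\le y$, and $(x/4\pi)^2,(y/4\pi)^2$ are the eigenvalues of $TC^{-1}QC^{-t}$. The Kloosterman sum is
$$K(Q,T;C)=\sum e(\operatorname{tr}(QX+TY)),$$
over pairs of symmetric rational matrices $X,Y$, modulo integral ones, such that $\left(\begin{smallmatrix}XC&*\\ C&CY\end{smallmatrix}\right)\in \mathrm{Sp}_4(\mathbb Z)$. Trivially $|K|\le|\det C|^{3/2}$.

Let $\mathrm{Cl}(M)$ be the class group of primitive positive forms of discriminant $-dM^2$. Let $h_M$ be its order and $w_M$ the number of proper automorphs of each form. Then
$$\frac{h_M}{w_M}=\frac{hM}{w}\prod_{p\mid M}\Big(1-\Big(\frac{-d}p\Big)\frac1p\Big).$$
We regard $\Lambda$ as a character of $\mathrm{Cl}(M)$.

For $L,M$ composed of primes in $S$, let $U^{L,M}=\prod_pU_p^{v_p(L),v_p(M)}$ be the product of Sugano's polynomials. Their generating series (see [KST, §2]) shows that $U_p^{l,m}$ has degree at most $l+2m$. So $U^{L,M}$ has size $LM^2$. By [D, §5] and [PSS, Proposition 5.3],
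$$\frac h{h_M}\sum_{T_0\in \mathrm{Cl}(M)}\overline{\Lambda(T_0)}a(LT_0;f)=L^{k-3/2}M^{k-2}\,U^{L,M}(f)\sum_{Q\in \mathrm{Cl}(1)}\overline{\Lambda(Q)}a(Q;f). \tag{2.2}$$
Consequently
$$\Delta(L,M):=\sum_f\omega_fU^{L,M}(f)=\frac{d_\Lambda M^{1/2}}{2wh_M}\sum_{Q\in \mathrm{Cl}(1)}\sum_{T_0\in \mathrm{Cl}(M)}\Lambda(Q)\overline{\Lambda(T_0)}\,\mathcal P(Q,LT_0). \tag{2.3}$$
The factor in front is $\lessapprox M^{-1/2}$, and $\mathcal P_0$ contributes $1_{L=M=1}$.

**Lemma 1.** *A test function of size $D$ is $\varphi=\sum_{LM^2\mid D}\widehat\varphi(L,M)U^{L,M}$, where $\widehat\varphi(1,1)=\int\varphi\,d\mu_S$ and $\widehat\varphi(L,M)\ll M^\varepsilon\|\varphi\|_2$.*

*Proof.* Take $N=1$, apply (2.2) twice to $\sum_f\omega_fU^{L,M}(f)\overline{U^{L',M'}(f)}$, and let $k\to\infty$. By [KST] the limit is the inner product in $L^2(\mu_S)$. On the other side only $\mathcal P_0$ survives.

Comparing contents and discriminants shows that distinct $U^{L,M}$ are orthogonal. On $\mathrm{Cl}(M)$ we have $\mathcal P_0(T_0,T_0')=w_M(1_{T_0'=T_0}+1_{T_0'=T_0^{-1}})$. Hence $\|U^{L,M}\|_2^2=hMw_M/(wh_M)\gg M^{-\varepsilon}$.

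The symmetric polynomials of degree at most $d_p$ in two variables form a space of dimension $\#\{(l,m):l+2m\le d_p\}$. So the $U^{L,M}$ with $LM^2\mid D$ are a basis. ∎

## 3. The Bessel integral

Put $\psi(x)=\sqrt xJ_\ell(x)$ and
$$W_0(x)=1+\big(|\log(x/\ell)|+\ell^{-2/3}\big)^{-1/4},\qquad W(x)=\min(1,x/\ell)^4\,W_0(x).$$
We use the standard bound $|J_\nu(x)|\le\min(1,(ex/2\nu)^\nu)$. For $x\ge\nu/2$ we also use $J_\nu(x)\ll(|x^2-\nu^2|+\nu^{4/3})^{-1/4}$ and $J_\nu'(x)\ll x^{-1/2}$ [DLMF, §§10.14, 10.20]. Since $\ell\ge9/2$, these give
$$|\psi(x)|+|\psi'(x)|\ll W(x). \tag{3.1}$$
Moreover
$$\int_{1-\eta}^1W(xt)^2dt\ll\eta\, W(x)^2\qquad(0<\eta\le1). \tag{3.2}$$
It suffices to check (3.2) for $W_0$. If $\eta\le\frac14\min(1,|\log(x/\ell)|+\ell^{-2/3})$, the integrand is $\asymp W_0(x)^2$. Otherwise the integral is $\ll\eta^{1/2}\ll\eta W_0(x)^2$.

**Lemma 2.** *For $0<x\le y$,*
$$|\mathcal J(x,y)|+\frac{|(x\partial_x+y\partial_y)\mathcal J(x,y)|}{1+y}\ll\frac{W(x)W(y)}{\sqrt{xy(1+y-x)}}. \tag{3.3}$$
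*Also $\mathcal J(x,x)=\Theta(2x)/2x$, and*
$$0\le\Theta(X)\ll\min(1,X/\ell)^8\log k,\qquad\int_0^X|\Theta'|\ll X^{1/2}\min(1,X/\ell)^4. \tag{3.4}$$
*For $X\ge4\ell$ we have $\Theta(X)=1+O(X^{-1/2})$.*

*Proof.* Suppose that $G(0)=0$, and that the averages of $|G'|$ and $|G|$ over every $[1-\eta,1]$ are at most $A$ and $B$ respectively. Then
$$\int_0^1\frac{G'(t)\,dt}{\sqrt{1-t^2}}\ll\min(A,\sqrt{AB}). \tag{3.5}$$
The bound $A$ follows by dyadic subdivision near $t=1$. If $B<A$, put $\eta=B/A$ and choose $t_0\in[1-\eta,1-\eta/2]$ with $|G(t_0)|\le2B$. The range $t>t_0$ gives $O(A\eta^{1/2})$. Integration by parts on $t<t_0$ gives $O(B\eta^{-1/2})$. This proves (3.5).

With $u(t)=\psi(xt)$ and $v(t)=\psi(yt)$ we have
$$\sqrt{xy}\,\mathcal J(x,y)=\int_0^1\frac{uv\,dt}{\sqrt{1-t^2}}. \tag{3.6}$$
Bessel's equation gives $(u'v-uv')'=(y^2-x^2)uv$. By (3.1) and (3.2), we may apply (3.5) to $G=\int_0^t uv$ with $A\ll W(x)W(y)$ and $B\ll W(x)W(y)/(y-x)$. This bounds $\mathcal J$.

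The operator $x\partial_x+y\partial_y$ replaces $uv$ in (3.6) by $(tuv)'-uv$. Applying (3.5) to $G=tuv$ gives $O(W(x)W(y)\sqrt{1+y})$, which completes the proof of (3.3).

The formula for $\mathcal J(x,x)$ follows by integrating the power series of $J_\ell^2$ termwise. Both sides equal
$$\sum_{m\ge0}\frac{(-1)^mx^{2\ell+2m}}{m!\,\Gamma(2\ell+m+1)(2\ell+2m+1)}.$$
The first bound in (3.4) now follows from (3.6) and (3.1). The second follows from (3.1) for the order $\nu=2\ell$. For the last assertion, use $\int_0^\infty J_\nu=1$ and integrate $J_\nu=-t(tJ_\nu')'/(t^2-\nu^2)$ by parts over $[X,\infty)$. ∎

## 4. Exponential sums

In this section $Q$ has discriminant $-d$, and $T$ is arbitrary.

**Lemma 3.** *The sum (2.1) satisfies $H\ll_{d,\varepsilon}c^{1+\varepsilon}$.*

*Proof.* By twisted multiplicativity it suffices to show that $H\ll_dp^a$ for $c=p^a$, when the discriminant $\Delta_F$ of $F$ is $-d$ times a unit. Let $\alpha$ be the leading coefficient of $F$, so that $\Delta_F=F'^2-4\alpha F$.

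Let $a=1$. We may assume $p\nmid 2d$. If $p\nmid\alpha$, the $x$-sum is a Gauss sum, and what remains is a Salié sum with a unit argument. If $p\mid\alpha$, the $x$-sum vanishes for all but at most one $u$. In both cases $|H|\le2p$.

Let $a\ge2$ and $i=\lfloor a/2\rfloor$. Shifting $(u,x)$ by multiples of $p^{a-i}$ shows that only the solutions of
$$F(x)\equiv b\bar u^2,\qquad uF'(x)\equiv-b'\pmod{p^i}$$
contribute. They satisfy $u^2\Delta_F\equiv b'^2-4\alpha b$. Two solutions $(u,x)$ and $(u,x+y)$ satisfy $2\alpha y\equiv 2yF'(x)\equiv0$, so $2y\Delta_F\equiv0$. Hence there are $O_d(1)$ solution classes modulo $p^i$.

Each class contributes at most $p^{2(a-i)}$, which suffices if $a$ is even or $p\mid 2d$. Otherwise the Hessian determinant is $4\alpha b\bar u^2-F'^2\equiv-\Delta_F \pmod p$, a unit. The class then contributes $p^{2i}$ times a binary Gauss sum of absolute value $p$. ∎

Write $C=gC_0$ with $g\ge1$ and $C_0$ primitive, and put $n=|\det C_0|$. Choose $U,V\in \mathrm{GL}_2(\mathbb Z)$ with $UC_0V=\operatorname{diag}(1,n)$, and write
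$$UQU^t=[q_1,q_2,q_4],\qquad V^tTV=[t_1,t_2,t_4].$$
Then
$$\tau:=n^2\operatorname{tr}(TC_0^{-1}QC_0^{-t})=n^2q_1t_1+\tfrac12nq_2t_2+q_4t_4. \tag{4.1}$$
By the Chinese remainder theorem $K=\prod_{p\mid gn}K_p$, where $K_p$ is defined like $K$ over $\mathbb Z_p$. A change of variables gives $K_p(Q,T;C)=K_p(UQU^t,V^tTV;UCV)$ for all $U,V\in \mathrm{GL}_2(\mathbb Z_p)$. We write $m_p$ for the $p$-part of an integer $m$.

**Lemma 4.** *There is a positive integer $E$ with*
$$E\mid gn,\qquad (E,n)\mid(q_4,t_4),\qquad E^2\mid\tau^2-4n^2\det Q\det T, \tag{4.2}$$
*such that $K_p\ll_d(1+v_p(gn))(g^3nE)_p^{1/2}$ for all $p$. In particular $K\ll_{d,\varepsilon}(gn)^\varepsilon(g^3nE)^{1/2}$.*

*Proof.* Fix $p$ and write $|\cdot|=|\cdot|_p$. We may take $C=\operatorname{diag}(g,gn)$.

*Definition of $E$.* For $\delta\in\mathbb Z_p^\times$ put
$$r_1=nt_1+q_4/\delta,\qquad r_2=t_2-q_2/\delta,\qquad r_4=t_4+nq_1/\delta.$$
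For a power $u$ of $p$ dividing $gn$, let
$$\mathcal D_u=\{\delta\in\mathbb Z_p^\times:\ u\mid r_1,\ u\mid r_4,\ (u,g)\mid r_2\}.$$
Since $(q_2,q_4)\mid d$, this set has measure $\ll_d|(u,g)|$. Let $E_p$ be the largest $u$ with $\mathcal D_u\neq\emptyset$. The first two properties in (4.2) are clear. The third follows from $u\mid nr_2$ and the identity
$$\tau^2-4n^2\det Q\det T=(nq_1r_1-q_4r_4)^2+n(q_2r_1+q_4r_2)(nq_1r_2+q_2r_4).$$

*Reduction to an integral.* Call a function $\gamma$ on $\mathbb Z_p^\times$ *quadratic* if it is invariant under multiplication by squares. The classical bounds for Kloosterman and Salié sums [IK, Chapters 11, 12] give, for quadratic $\gamma$,
$$\int_{\mathbb Z_p^\times}\gamma(\lambda)e(a\lambda+b/\lambda)\,d\lambda\ll\|\gamma\|_\infty\max(1,|a|,|b|)^{-1/2}. \tag{4.3}$$
If $p\nmid g$, then
$$K_p=\sum_{\lambda\in(\mathbb Z_p/n)^\times}e\Big(\frac{q_4/\lambda+t_4\lambda}{gn}\Big) \tag{4.4}$$
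and $E_p=(n,q_4,t_4)_p$, so (4.3) suffices.

Now let $p\mid g$. Then $CY=\left(\begin{smallmatrix}d_1&d_2\\ nd_2&d_4\end{smallmatrix}\right)$, with $d_1,d_2$ modulo $g$, $d_4$ modulo $gn$, and $\delta=d_1d_4-nd_2^2$ a unit. We may take $XC=(CY)^{-t}$, and the phase is $(r_1d_1+nr_2d_2+r_4d_4)/gn$. Detecting the value of $\delta$ modulo $gn$ by additive characters gives
$$K_p=|g^4n^2|^{-1}\int_{\mathbb Z_p^\times}\int_{\mathbb Z_p}e\Big(\frac{-\xi\delta}{gn}\Big)I_1I_2\,d\xi\,d\delta,$$
where
$$I_1=\iint_{\mathbb Z_p^2} e\Big(\frac{\xi xy+r_1x+r_4y}{gn}\Big)dx\,dy,\qquad I_2=\int_{\mathbb Z_p} e\Big(\frac{-\xi x^2+r_2x}{g}\Big)dx.$$

Let $K_{p,u}$ be the part with $(\xi,gn)=u$. The product $I_1I_2$ vanishes unless $\delta\in\mathcal D_u$, so only $u\le E_p$ occur. It suffices to show that
$$|g^3n|\,K_{p,u}\ll_d|g|\,|gn/u|^{1/2}. \tag{4.5}$$
For $u=(gn)_p$ the left side is the measure of $\mathcal D_u$, and (4.5) holds. For smaller $u$ we have $I_1=|gn/u|\,e(-r_1r_4/\xi gn)$ on $\mathcal D_u$. Substituting $\xi=u\lambda/\delta$ gives
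$$|g^3n|\,K_{p,u}=\int_{\mathcal D_u}\int_{\mathbb Z_p^\times}e\Big(-\frac{u\lambda}{gn}-\frac{\delta r_1r_4}{u\lambda gn}\Big)I_2\,d\lambda\,d\delta .$$
If $g\mid 2u$ in $\mathbb Z_p$, then $I_2$ does not depend on $\lambda$, and $\mathcal D_u$ has measure $\ll_d|g|$. So (4.3) gives (4.5).

Otherwise $u\mid g$, and $I_2$ vanishes unless $2u\mid r_2$. In that case $I_2=e(r_2^2/4\xi g)\,\mathsf G(-\xi/g)$, where $\mathsf G(a)=\int_{\mathbb Z_p}e(ax^2)dx\ll|a|^{-1/2}$. We have
$$\delta\,(r_1r_4-nr_2^2/4)=\tau+n\phi(\delta),\qquad\phi(\delta)=\delta\det T+\delta^{-1}\det Q .$$
Put $\mathcal D=\{\delta\in\mathcal D_u:2u\mid r_2\}$ and $\mu=-1/(u\lambda g)$. By (4.3), it remains to prove the following.

*Claim. The integral $\int_{\mathcal D}\mathsf G(-u\lambda/\delta g)\,e(\mu\phi(\delta))\,d\delta$ is a sum of $O_d(1)$ terms $\gamma(\lambda)e(b/\lambda)$, with $\gamma$ quadratic and $\gamma\ll_d|g|$.*

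If $p\nmid2du$, the integral is $\mathsf G(-\lambda/g)$ times a normalised Salié sum modulo $g_p$. Salié's evaluation gives the claim. There are at most two terms if $p\nmid\det T$. If $p\mid\det T$, there is one term when $g_p=p$, and the sum vanishes when $p^2\mid g$.

Suppose $p\mid2du$. The conditions defining $\mathcal D$ are linear in $1/\delta$. Hence $\mathcal D$ is a disjoint union of $O_d(1)$ cosets $\delta_1(1+p^i\mathbb Z_p)$, with $i\ge1$, and $i\ge4$ if $p=2$. On such a coset $\mathsf G$ is independent of $\delta$, quadratic in $\lambda$, and $\ll|g/u|^{1/2}$. So we need the integral of $e(\mu\phi)$ over the coset to be $\gamma(\lambda)e(b/\lambda)$ with $\gamma$ quadratic and $\gamma\ll|\mu\det Q|^{-1/2}$. Note that
$$\phi(\delta)-\phi(\delta')=(\delta-\delta')\big(\det T-\det Q/\delta\delta'\big).$$

If $\det T/\det Q\notin\delta_1^{-2}(1+p^i\mathbb Z_p)$, the last factor has constant absolute value, larger than $|p^i\det Q|$. So $\phi$ is a similarity of the coset onto a disc. The integral therefore vanishes unless its integrand is constant, and this alternative does not depend on $\lambda$. If the integrand is constant, then $p^{-i}\le|\mu\det Q|^{-1/2}$, as required.

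In the remaining case, $\det Q/\det T=\delta_0^2$ with $\delta_0\in\delta_1(1+\frac12p^i\mathbb Z_p)$. The map $\delta\mapsto v=(\delta/\delta_0)^{1/2}-(\delta_0/\delta)^{1/2}$ is an isometry of the coset onto $p^i\mathbb Z_p$, or possibly onto $2^{i-1}\mathbb Z_2^\times$ if $p=2$. Also $\phi(\delta)=\phi(\delta_0)+v^2\det Q/\delta_0$. So the integral is $e(\mu\phi(\delta_0))$ times a Gauss integral, or a difference of two. This factor is quadratic in $\lambda$ and $\ll|\mu\det Q|^{-1/2}$. The claim follows. ∎

## 5. Proof of Theorem 1(a) and (b)

By Lemma 1 it suffices to bound $\Delta(L,M)-1_{L=M=1}$, with $D=LM^2$ and $(LM,N)=1$. We use (2.3).

### The rank one term

Here $s=Ls'$. There are $\lessapprox1$ choices for $U$. The number of pairs $(T_0,V)$ is
$$\ll\#\{b\bmod 2s':b^2\equiv-dM^2\bmod 4s'\}\lessapprox(s',M^2)^{1/2}.$$
Put $cs'=Nr$. By Lemma 3 the contribution is
$$\ll(LM)^{-1/2+\varepsilon}\sum_{r\ge1}\frac{(r,M^2)^{1/2}}{(Nr)^{1/2-\varepsilon}}\Big|J_\ell\Big(\frac{\pi dM}{Nr}\Big)\Big|.$$
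The bound $|J_\ell(x)|\le(ex/2\ell)^\ell$ shows that this is acceptable in (a). By (3.1) it is also
$$\lessapprox\frac{k^{1/6}}{L^{1/2}M}\sum_r(r,M^2)^{1/2}\min\Big(1,\frac M{Rr}\Big)^4\lessapprox\frac{k^{1/6}}{RL^{1/2}}\min\Big(1,\frac MR\Big)^3. \tag{5.1}$$

### Coordinates for the rank two term

Fix $Q$, and write $C=gC_0$ as before, so that $N\mid g$. Write $\tau=L\tau_0$ and define the integers
$$j=2\tau_0-dMn,\qquad j'=2\tau_0+dMn .$$
Computing the trace and determinant of $TC^{-1}QC^{-t}$ gives $j\ge0$ and
$$y-x=\frac{\pi\sqrt{8Lj}}{gn},\qquad xy=\frac{4\pi^2dLM}{g^2n},\qquad x,y=\frac{\pi d\sqrt{8D}}{g(\sqrt{j'}\pm\sqrt j)}. \tag{5.2}$$
By (4.2), $E^2\mid L^2jj'$.

**Lemma 5.** *The number $\nu(n,j)$ of pairs $(T_0,C_0)$ with given $n$ and $j$ is $\ll_{d,\varepsilon}(j')^\varepsilon\min\big((n,M),(j,M^2)^{1/2}\big)$.*

*Proof.* A proper ideal of the order of conductor $M$ has index $M$ in the ideal it generates in the maximal order. So we may take $T_0=G^tQ_1G$, where $Q_1$ is one of $h$ fixed forms of discriminant $-d$, and $G$ is a primitive integral matrix of determinant $M$.

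Put $B=G\operatorname{adj}(C_0)$. Then $j$ and $j'$ are, in some order, the values of the integral quadratic forms
$$2\operatorname{tr}(Q_1BQB^t)\pm d\det B.$$
Under $B\mapsto Q_1^{1/2}BQ^{1/2}=(b_{il})$ these become $2(b_{11}\pm b_{22})^2+2(b_{12}\mp b_{21})^2$. So each is a positive definite binary form in two integral linear forms, and the four linear forms determine $B$. Hence there are $O((j')^\varepsilon)$ choices for $B$.

Let $b$ be the content of $B$. Then $b^2\mid j$. Also $b\mid M$ and $b\mid n$, because $\operatorname{adj}(G)B=M\operatorname{adj}(C_0)$ and $BC_0=\pm nG$.

Given $Q_1$ and $B$, the pair $(T_0,C_0)$ is determined by the lattice $G\mathbb Z^2$, which has index $M$ and contains $B\mathbb Z^2$. In suitable coordinates $B\mathbb Z^2$ contains $(0,b)$. The lattice with Hermite basis $(a,0),(a',M/a)$ contains this vector only if $a\mid a'b$. So there are $O(bM^\varepsilon)$ such lattices. Since $M\le j'$, the lemma follows. ∎

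For (a), use $|K|\le|\det C|^{3/2}$ and $|\mathcal J|\le(ex/2\ell)^\ell$, with $x\ll g^{-1}\sqrt{D/j'}$. Lemma 5 gives $\sum_{j'\le A}\nu(n,j)\ll A^{2+\varepsilon}$. Since $\ell/2\ge9/4$, the sum converges and is $\ll(cD/R^2)^{\ell/2}$. This proves (a).

### The terms with $j=0$

Lemma 4 gives $K\lessapprox g^2n$. Here $x=y$ and $x^2\asymp LM/g^2n$. By (3.4) and Lemma 5, these terms contribute
$$\lessapprox\frac1{L^{1/2}M}\sum_{N\mid g}\sum_n(n,M)\min\Big(1,\frac{LM}{k^2g^2n}\Big)^4\lessapprox\frac{L^{1/2}}{R^2}\min\Big(1,\frac{LM}{R^2}\Big)^3. \tag{5.3}$$

### The terms with $j\ge1$

By Lemma 4, (3.3) and (5.2),
$$\frac{K\,\mathcal J(x,y)}{|\det C|^{3/2}}\lessapprox\frac{E^{1/2}W(x)W(y)}{L^{3/4}M^{1/2}j^{1/4}}.$$
Fix $g$ and a dyadic range $A<j'\le2A$. Then $n\le A/M$. With $A_g=D/(gk)^2$ we have $(x/\ell)^2\asymp A_g/A$.

The square of $E/(E,L)$ divides both $g^2n^2$ and $jj'$. Since $(L,N)=1$, it follows that
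$$E\le E^*:=\frac gN\,(n,L)\big[(g^2n^2,j)+(g^2n^2,j')\big].$$
Summing first over $j$ and then over $n$ gives
$$\sum_{n,j}E^*\lessapprox\frac gN\cdot\frac{A^2}M .$$

For fixed $j$, the last formula in (5.2) shows that the values of $\log x$ for different $n$ are $\gg1/A$ apart. The same holds for $\log y$. Hence $\sum_n(W_0(x)^4+W_0(y)^4)\lessapprox A+k^{2/3}$. By Lemma 5,
$$\sum_{n,j}\nu(n,j)^2j^{-1/2}W_0(x)^2W_0(y)^2\lessapprox A^{1/2}(A+k^{2/3}).$$
By Cauchy–Schwarz, this block contributes to (2.3)
$$\lessapprox D^{-3/4}(g/N)^{1/2}\big(A^{7/4}+k^{1/3}A^{5/4}\big)\min(1,A_g/A)^2 .$$
Summing over $A$ and over multiples $g$ of $N$ gives
$$\lessapprox\frac D{R^{7/2}}+\frac{k^{1/3}D^{1/2}}{R^{5/2}} .$$
Together with (5.1) and (5.3), this proves (b). ∎

## 6. Proof of Theorem 2

From now on $d=4$, $M=1$ and $Q=T_0=I$, so $\Delta(L)=\mathcal P(I,LI)/8$. Let $m=\tau_0$, the sum of the squares of the entries of $C_0$. Then $j=2m-4n$, $j'=2m+4n$, and $\nu(n,j)\lessapprox1$.

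The matrices with $j=0$ are the products $zV$ with $z\in N\mathbb Z[i]$ and $V\in O_2(\mathbb Z)$. There are eight for each ideal $(z)$, with equal Kloosterman sums. By Lemma 2 they contribute exactly $\Delta^\circ(L)$. The rank one term is acceptable by (5.1).

It remains to bound the mean square of $\sum_{j\ge1}\beta_C(L)K_C(L)$ over all integers $P<L\le2P$, where
$$K_C(L)=K(I,LI;C),\qquad\beta_C(L)=|\det C|^{-3/2}\mathcal J(x,y).$$

### Arithmetic of the modulus

In this section $[t_1,t_2,t_4]$ denotes $V^tV$, so the $t_i$ of Lemma 4 are $Lt_i$. Put $v=(n,q_4,t_4)$.

The integers $q_2/2$ and $t_2/2$ are square roots of $-1$ modulo $v$. So (4.1) gives $m\equiv2n\eta\pmod{v^2}$ with $\eta^2\equiv1\pmod v$. Hence $v\mid m$ and $v^3\mid m^2-4n^2$. Writing $n=vn_0$, $j=vj_0$ and $j'=vj_0'$, we obtain
$$v\mid j_0j_0',\qquad j_0'-j_0=8n_0. \tag{6.1}$$
By (4.2), $E/(E,Lv)$ divides $g$, and its square divides $j_0j_0'$. Therefore
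$$E\le(gn,L)\,F_C,\qquad F_C:=v\,(g^2,j_0)^{1/2}(g^2,j_0')^{1/2}. \tag{6.2}$$

Let $r$ be the largest divisor of $n$ coprime to $gj$. For a periodic function $\Psi$ on $\mathbb Z$, let $\|\Psi\|^2$ be the mean of $|\Psi|^2$.

**Lemma 6.** *Fix $g$. Let $C$ run over any set of matrices of content $g$ with $j\ge1$ and $A<j'\le2A$. For all complex numbers $\alpha_C$,*
$$\Big\|\sum_C\alpha_CK_C\Big\|^2\lessapprox g^3A\sum_C|\alpha_C|^2\frac{nF_C}r. \tag{6.3}$$
*Moreover*
$$\sum_C\frac{F_C}{r\sqrt j}\lessapprox A^{1/2}. \tag{6.4}$$

*Proof.* Sort the matrices by $a=(m,n)$ and $b=gn/r$. Given $a$, there are $\lessapprox1$ values of $b$, since $n/r$ divides a power of $2ga$. By Cauchy–Schwarz with weights $1/a$, it suffices to prove (6.3) for fixed $a$ and $b$, with the factor $A$ replaced by $A/a$.

We have $(r,bm)=1$ and $m\equiv q_4t_4\pmod r$. So (4.4) gives
$$K_C(L)=K_C'(L)\sideset{}{^*}\sum_{\lambda\bmod r}e\Big(\frac{\bar b^2m\bar\lambda+L\lambda}r\Big),$$
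where $K'_C=\prod_{p\mid b}K_p$ has period $b$. By Lemma 4 and (6.2), $\|K_C'\|^2\lessapprox g^3(n/r)F_C$.

Every frequency of $K_C$ has denominator $r$ times a divisor of $b$. So different values of $r$ give orthogonal functions, and we may fix $r$. This also fixes $n$.

The residues of $L$ modulo $b$ and modulo $r$ are independent. For any numbers $\theta_s$, two applications of Parseval's identity give
$$\frac1r\sum_{L\bmod r}\Big|\sum_{s\bmod r}\theta_s\sideset{}{^*}\sum_{\lambda\bmod r}e\Big(\frac{s\bar\lambda+L\lambda}r\Big)\Big|^2\le r\sum_s|\theta_s|^2 .$$
For each residue of $L$ modulo $b$, apply this with $\theta_s=\sum_{\bar b^2m\equiv s}\alpha_CK'_C(L)$. Each $\theta_s$ has $\lessapprox A/ar$ terms, because $a\mid m$, $(a,r)=1$, $ar\le n\le A$ and $m\le A$. Cauchy–Schwarz now gives the bound $\lessapprox(A/a)\sum|\alpha_C|^2\|K_C'\|^2$. This proves (6.3).

Since $v\le2A/j_0'$, we have
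$$\frac{F_C}{\sqrt j}\ll A^{1/2}\Big(\frac{(g^2,j_0)}{j_0}+\frac{(g^2,j_0')}{j_0'}\Big).$$
So (6.4) follows if $r$ and either one of $j_0,j_0'$ determine $C$ up to $\lessapprox1$ possibilities.

We have $r\mid n_0$, since $v\mid j$. By (6.1), a prime factor of $n_0/r$ divides $gj_0j_0'$, and hence divides both $gj_0$ and $gj_0'$. So there are $\lessapprox1$ choices for $n_0$. Then $j_0$ and $j_0'$ are both known, and $v$ divides the nonzero integer $j_0j_0'$. This leaves $\lessapprox1$ choices for $(n,j)$, and so for $C$. ∎

### The large sieve

Fix $g$ and dyadic ranges $j'\asymp A$ and $n\asymp n_1$. For real $t\in[P,2P]$ in place of $L$, we have $y\asymp y_1:=\sqrt{PA}/gn_1$. Put
$$\vartheta=\min\big(1,\,P/(g^2k^2A)\big),\qquad H=P/\lceil1+y_1\rceil.$$
By (3.3) and (5.2),
$$|\beta_C(t)|^2+H^2|\beta_C'(t)|^2\ll\frac{\vartheta^4\,W_0(x)^2W_0(y)^2}{g^3nP^{3/2}j^{1/2}}. \tag{6.5}$$
Also $\int_P^{2P}W_0(x)^2W_0(y)^2dt\ll P\log k$.

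Let $\Psi_t=\sum_C\beta_C(t)K_C$, summed over this block. Its frequencies are fractions with denominators $gn$, so distinct ones are $\gg1/gn_1^2$ apart. Split $[P,2P]$ into intervals $\mathcal I$ of length $H$. For $L\in\mathcal I$, Sobolev's inequality gives
$$|\Psi_L(L)|^2\ll H^{-1}\int_{\mathcal I}\big(|\Psi_t(L)|^2+H^2|\partial_t\Psi_t(L)|^2\big)dt .$$
The dual form of the additive large sieve [IK, Chapter 7] gives $\sum_{L\in\mathcal I}|\Psi_t(L)|^2\ll(H+gn_1^2)\|\Psi_t\|^2$, and likewise for $\partial_t\Psi_t$. With Lemma 6 and (6.5) we obtain
$$\sum_{P<L\le2P}|\Psi_L(L)|^2\lessapprox\big(P+gn_1^2(1+y_1)\big)P^{-3/2}A^{3/2}\vartheta^4 .$$

Now $gn_1^2y_1\ll P^{1/2}A^{3/2}$, and $1+1/y_1\ll\vartheta^{-1/2}$ because $y\ge x$. So the right side is
$$\lessapprox\big(P^{-1/2}A^{3/2}+P^{-1}A^3\big)\vartheta^{7/2}.$$
By Minkowski's inequality we may sum the square roots of these bounds over $n_1$, $A$ and multiples $g$ of $N$. The sum converges, and its square is
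$$\lessapprox P^{-1/2}(P/R^2)^{3/2}+P^{-1}(P/R^2)^3=\frac P{R^3}+\frac{P^2}{R^6}.$$
This proves Theorem 2. ∎

## 7. The secondary term

Let $\chi=\chi_{-4}$ and $\kappa(z,L)=K(I,LI;z)/|z|^2$. By Lemma 4, $\kappa(z,L)\ll|z|^\varepsilon$. Let $g$ be the content of $z$.

If $Y$ is symmetric and $zY$ is integral, the traces of $zY$ and $izY$ show that $g\operatorname{tr}Y$ is integral. The same holds for $X$. So $\kappa(z,L)$ has period $g$ in $L$.

Its mean over $(L,g)=1$ is $\kappa(z)=\prod_p\kappa_p(z)$, where $\kappa_p(z)$ is the mean of $K_p/(z\bar z)_p$ over $L\in\mathbb Z_p^\times$. Multiplying $z$ by a unit of $\mathcal O=\mathbb Z[i]\otimes\mathbb Z_p$ only rescales $L$. Hence $\kappa_p(z)$ depends only on $z\mathcal O$.

**Lemma 7.** *We have $\kappa_p(z)=1-\chi(p)/p$, with these exceptions:*

- *$\kappa_p(z)=1$ if $z\mathcal O=\mathcal O$;*
- *$\kappa_p(z)=1-\frac{\chi(p)}p+\frac{\chi(p)}{p(p-1)}$ if $p$ is odd and $z\mathcal O=p\mathcal O$;*
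- *$\kappa_2(z)=\frac12$ if $z\mathcal O=(1+i)\mathcal O$ or $(1+i)^3\mathcal O$.*

*For odd $p$, the mean of $K_p$ over all $L\in\mathbb Z_p$ is $\#(\mathcal O/z)^\times$.*

*Proof.* If $p\nmid g$, every term of $K_p$ equals $1$, and by (4.4) there are $\#(\mathbb Z_p/n)^\times$ terms. If also $p\mid n$, then $p$ is split or $p=2$. This settles the case $p\nmid g$.

Let $p\mid g$. We sum over $Y$ with $zY\in \mathrm{GL}_2(\mathbb Z_p)$, and $\operatorname{tr}X=\operatorname{tr}Y/\det(zY)$. So the two traces have the same valuation. Let $N_a$ count the $Y$ with $p^a\operatorname{tr}Y\in\mathbb Z_p$. The mean of $K_p$ over all $L$ is $N_0$.

For a unit $u$, the map $(X,Y)\mapsto(X/u,uY)$ permutes the terms. So the mean over units $L$ is a sum of products of two normalised Ramanujan sums, and
$$(z\bar z)_p\,\kappa_p(z)=N_0+\frac{N_1-N_0}{(p-1)^2}.$$

Let $p$ be odd, and write $Y$ as the map $x\mapsto ax+\eta\bar x$ with $a=\frac12\operatorname{tr}Y$. The conditions are that $za,z\eta\in\mathcal O$ and that $z\bar z(a^2-\eta\bar\eta)$ is a unit. If $z\bar za^2\equiv0\pmod p$, the last condition says that $z\eta\in\mathcal O^\times$. Hence
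$$N_0=\#(\mathcal O/z)^\times=(z\bar z)_p(1-1/p)(1-\chi(p)/p),$$
and $N_1=pN_0$ unless $z\mathcal O=p\mathcal O$. In that case $N_1=p^3-p^2$, the number of invertible symmetric matrices over $\mathbb F_p$. The stated values follow.

Let $p=2$, so that $\kappa_2=N_1/(z\bar z)_2$. For $z=2^a$ we count symmetric matrices modulo $2^a$ with odd determinant and trace divisible by $2^{a-1}$. There are $2^{a+1}$ diagonals, and each fixes the parity of the remaining entry. So $N_1=4^a$.

For $z=2^a(1+i)$ the admissible matrices are $Y=2^{-a-1}\left(\begin{smallmatrix}m_1&m_2\\ m_2&m_4\end{smallmatrix}\right)$, with all $m_i$ odd modulo $2^{a+1}$ and $4\mid m_1+m_4$. The trace condition is $2^a\mid m_1+m_4$. So $N_1=2^{2a+1}$ for $a\ge2$, and $N_1=4$ for $a=1$. ∎

Put $X_z=8\pi\sqrt{2P}/|z|$. Writing $z=gz'$ with $N\mid g$, we find for every $P>0$ that
$$\sum_{(z)\subset(N)}(gX_z)^{1/2}\min(1,X_z/\ell)^3\ll P^{1/4}\sum_{N\mid g}\Big(\frac{\sqrt P}{gk}\Big)^{3/2}\ll\frac P{R^{3/2}}. \tag{7.1}$$

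### Proof of Theorem 1(c)

Sum $\sqrt L\,\Delta^\circ(L)$ over $P<L\le2P$ with $(L,2N)=1$. The function $\kappa(z,L)1_{(L,2N)=1}$ has period $2g$. By Lemma 7 its mean is positive and $\gg|z|^{-\varepsilon}$.

By partial summation and (3.4), replacing it by its mean costs
$$\lessapprox\sum_zgX_z^{1/2}\min(1,X_z/\ell)^4\lessapprox P^{5/4}R^{-3/2}.$$
Here we used (7.1) and $g\min(1,X_z/\ell)\ll\sqrt P$.

Since $\Theta\ge0$, and $\Theta(X)\ge\frac12$ when $X/\ell$ is large, the remaining main term is $\gg P^2R^{-2-\varepsilon}$. By Theorem 2, replacing $\Delta^\circ$ by $\Delta$ costs $\lessapprox P^{3/2}R^{-3/2}$. So some $L$ has $|\Delta(L)|\gg P^{1/2}R^{-2-\varepsilon}$. Take $\varphi=U^{L,1}$. ∎

### A Dirichlet series

Define
$$Z(s)=\pi(4\pi)^{2s}\frac{\Gamma(k-1-s)}{\Gamma(k-1+s)}\sum_{(z)\subset(N)}\frac{\kappa(z)}{|z|^{2s}}.$$

**Lemma 8.** *$Z$ is holomorphic in $0<\Re s\le2$ except for a simple pole at $s=1$, with residue $\mathfrak m=R^{-2+o(1)}$. For $|s-1|\ge\frac14$ in this strip, $Z(s)\ll(2+|s|\log R)^{O(1)}$. If also $s\ll1/\log R$, then $Z(s)=-\frac12R^{-2s}+o(1)$.*

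*Proof.* By Lemma 7 the series equals $N^{-2s}\zeta_{\mathbb Q(i)}(s)\prod_pB_p(s)$, where each $B_p$ is a polynomial in $p^{-s}$. For $\Re s\ge0$,
$$B_p(s)=1-\chi(p)/p+O(|1-p^{-s}|/p).$$
For $p\nmid2N$, explicitly,
$$B_p=1-\frac{\chi(p)}p+\frac{\chi(p)}p\Big(1+\frac{p^{-2s}}{p-1}\Big)(1-p^{-s})(1-\chi(p)p^{-s})=1-\frac{1+\chi(p)}{p^{1+s}}+\frac1{p^{1+2s}}+O(p^{-2}).$$
So the series equals
$$N^{-2s}\,\frac{\zeta_{\mathbb Q(i)}(s)\,\zeta(1+2s)}{\zeta_{\mathbb Q(i)}(1+s)}\prod_pG_p(s).$$
Here $G_p(s)=1+O(\min(1,|s|\log p)/p)$ for all $p$, and $G_p(s)=1+O(p^{-2})$ for $p\nmid2N$.

The continuation and the upper bound follow. So does the size of $\mathfrak m$, since $\kappa_p\ge\frac12$ gives $B_p(1)\ge\frac12$.

For $s\ll1/\log R$ the product of the $G_p$ tends to $1$, because $\sum_{p\mid N}(\log p)/p=o(\log R)$. The gamma quotient is $k^{-2s}(1+o(1))$. Finally,
$$\pi\,\zeta_{\mathbb Q(i)}(0)\lim_{s\to0}\frac{\zeta(1+2s)}{\zeta_{\mathbb Q(i)}(1+s)}=\pi\cdot\Big(-\frac14\Big)\cdot\frac2\pi=-\frac12.\qquad∎$$

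**Lemma 9.** *Assume GRH for Dirichlet $L$-functions. Let $P\ge2$, and let $V\in C_c^\infty(0,\infty)$ be supported in $(0,P]$, with $V(t),tV'(t)\ll1$. Put $\widetilde V(s)=\int V(t)t^{s-1}dt$. Then*
$$\sum_{p\nmid N}\frac{\log p}{\sqrt p}\Delta(p)V(p)=\frac1{2\pi i}\int_{(2)}Z(s)\widetilde V(s)\frac{ds}s+O\Big((PR)^\varepsilon\Big(\frac{P^{1/2}}{R^{3/2}}+\frac P{R^3}\Big)\Big).$$

*Proof.* By Theorem 2 and Cauchy–Schwarz we may replace $\Delta$ by $\Delta^\circ$. We may then include the primes $p\mid N$, by (5.3), whose proof did not use $(L,N)=1$.

Expand $\kappa(z,\cdot)$ in Dirichlet characters modulo $g$. By Parseval's identity the coefficients have $\ell^1$-norm $\lessapprox g^{1/2}$. So GRH gives
$$\sum_{p\le t}\kappa(z,p)\log p-\kappa(z)t\lessapprox(gt)^{1/2}\qquad(t\ge1).$$
Apply partial summation on dyadic intervals, using (3.4) and (7.1). With total error $\lessapprox P^{1/2}R^{-3/2}$, the sum becomes
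$$\pi\sum_{(z)\subset(N)}\kappa(z)\int_0^\infty\Theta\Big(\frac{8\pi\sqrt t}{|z|}\Big)V(t)\frac{dt}t .$$
The range $t<1$ has been included at negligible cost by (3.4). The Mellin transform of $J_{2\ell}$ gives
$$\int_0^\infty\Theta\Big(\frac{8\pi\sqrt t}{|z|}\Big)t^{-s}\frac{dt}t=\frac{(4\pi)^{2s}}{s|z|^{2s}}\frac{\Gamma(k-1-s)}{\Gamma(k-1+s)}\qquad(0<\Re s<k-1).$$
Mellin inversion for $V$ finishes the proof. ∎

## 8. Proof of Theorem 3

Let $\operatorname{supp}\widehat\Phi\subset[-\alpha,\alpha]$ with $\alpha<3/2$. Let $c_f(p^a)$ be the sum of the $a$-th powers of the local parameters of $L(s,\pi_f)$. For $p\nmid N$ we have [D, §5]
$$c_f(p)=U^{p,1}(f)+(1+\chi(p))p^{-1/2}.$$
For Saito–Kurokawa forms $c_f(p)=\sqrt p+O(1)$, and for all others $c_f(p)=O(1)$. By Theorem 1(a), $\Delta(1)=\sum_f\omega_f=1+o(1)$.

### The Saito–Kurokawa forms

Let $\sigma$ be their total weight. Then $\Delta(p)=\sigma\sqrt p+O(1)$. Theorem 2 supplies a prime $p\asymp R^6$ with $\Delta(p)-\Delta^\circ(p)\lessapprox1$. By (5.3) it follows, unconditionally, that
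$$\sigma\lessapprox R^{-2}. \tag{8.1}$$

Under GRH, apply Lemma 9 with $P=R^6$ and $V(t)=V_0(t/P)$, where $V_0\ge0$ is a fixed bump function on $[\frac12,1]$. The left side is $\sigma\widetilde V(1)+O(R^{3+\varepsilon})$. Moving the contour to $\Re s=\frac12$ shows that the right side is $\mathfrak m\widetilde V(1)+O(R^{3+\varepsilon})$. Since $\widetilde V(1)\asymp R^6$,
$$\sigma=\mathfrak m+O(R^{-3+\varepsilon}). \tag{8.2}$$
(The estimate for this weight in [D, §9] has $N^{-3}$ in place of $N^{-2}$. It is not compatible with (8.2), and we do not use it.)

A Saito–Kurokawa $L$-function has $O(\log(R(2+|t|)))$ nontrivial zeros with ordinate in $[t,t+1]$. Each contributes $O(R^\alpha(1+|t|)^{-2})$ to the sum over zeros. By (8.1), these forms contribute $\lessapprox R^{\alpha-2}=o(1)$.

### The explicit formula

Let $\sum^\flat$ run over the other forms, and put $V(t)=\widehat\Phi(\log t/\mathcal L)$. This function is supported in $t\le P:=R^{2\alpha}$.

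Apply the explicit formula [IK, Theorem 5.12] as in [D, §10]. The primes dividing $N$ contribute $\ll\mathcal L^{-1}\sum_{p\mid N}p^{\theta-1/2}\log p=o(1)$. The powers $p^a$ with $a\ge3$ contribute $O(1/\mathcal L)$. So the left side of Theorem 3 equals
$$\frac{\log C_{k,N}}{\mathcal L}\widehat\Phi(0)-2(\Sigma_1+\Sigma_2)+o(1),\qquad\Sigma_a=\frac1{\mathcal L}\sum_{p\nmid N}\frac{\log p}{p^{a/2}}V(p^a)\sideset{}{^\flat}\sum_f\omega_fc_f(p^a).$$

### Squares of primes

The measure $\mu_p$ has density $1+O(p^{-1/2})$ with respect to the Sato–Tate measure of $\mathrm{USp}_4$ [KST, §1]. So the $\mu_p$-mean of $c(p^2)$ is $-1+O(p^{-1/2})$.

Theorem 1(b) with $D=p^2\le R^3$ has error $\lessapprox R^{-1/2}$. Removing the Saito–Kurokawa forms costs $O(\sigma p)\lessapprox R^{-1/2}$. By the prime number theorem,
$$\Sigma_2=-\frac12\int_0^\infty\widehat\Phi(u)\,du+o(1).$$

### Primes

We have
$$\sideset{}{^\flat}\sum_f\omega_fc_f(p)=\frac{1+\chi(p)}{\sqrt p}\Delta(1)+\big(\Delta(p)-\sigma\sqrt p\big)+O(\sigma).$$
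The first term contributes $\int_0^\infty\widehat\Phi+o(1)$ to $\Sigma_1$. The last contributes $O(\sigma P^{1/2})=o(1)$. We claim that the middle term contributes
$$-\frac12\int_\beta^\infty\widehat\Phi(u)\,du+o(1). \tag{8.3}$$

If $\alpha<1$, this integral vanishes because $\beta\ge1$. By (5.3), (8.1) and Theorem 2, the contribution is then $\lessapprox P/R^2+P^{1/2}R^{-3/2}=o(1)$. So (8.3) holds without GRH.

In general, apply Lemma 9, whose error term is $o(1)$ because $2\alpha<3$. Move the contour to $\Re s=1/\mathcal L$. The pole at $s=1$ gives $\mathfrak m\widetilde V(1)$. By GRH, (8.1) and (8.2),
$$\sigma\sum_{p\nmid N}V(p)\log p=\mathfrak m\widetilde V(1)+O\big(R^\varepsilon(PR^{-3}+P^{1/2}R^{-2})\big).$$
So the polar term cancels the Saito–Kurokawa term up to $o(1)$.

Substituting $s=v/\mathcal L$, what remains is
$$\frac1{2\pi i}\int_{(1)}Z(v/\mathcal L)\Big(\int_{\mathbb R}\widehat\Phi(u)e^{uv}du\Big)\frac{dv}v+o(1).$$
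The inner integral decays rapidly in $v$. By Lemma 8, $Z(v/\mathcal L)\ll|v|^{O(1)}$ uniformly, and $Z(v/\mathcal L)=-\frac12e^{-\beta v}+o(1)$ for fixed $v$. Dominated convergence and Perron's formula give (8.3).

Adding the contributions gives $\Sigma_1+\Sigma_2=\frac12\int_0^\beta\widehat\Phi+o(1)$. Since $\widehat\Phi$ is even, Theorem 3 follows. ∎

## References

[B] V. Blomer, *Spectral summation formula for GSp(4) and moments of spinor L-functions*, J. Eur. Math. Soc. 21 (2019); arXiv:1602.00780.

[BD] V. Blomer, S. Das, *Moments and joint nonvanishing of symplectic L-functions*, arXiv:2604.21195.

[CKM] M. Chida, H. Katsurada, K. Matsumoto, *On Fourier coefficients of Siegel modular forms of degree two with respect to congruence subgroups*, Abh. Math. Semin. Univ. Hambg. 84 (2014).

[D] M. Dickson, *Local spectral equidistribution for degree two Siegel modular forms in level and weight aspects*, arXiv:1312.5584.

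[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[Ki] Y. Kitaoka, *Fourier coefficients of Siegel cusp forms of degree two*, Nagoya Math. J. 93 (1984), 149–171.

[KL] A. Knightly, C. Li, *On the distribution of Satake parameters for Siegel modular forms*, arXiv:1605.03792.

[KST] E. Kowalski, A. Saha, J. Tsimerman, *Local spectral equidistribution for Siegel modular forms and applications*, Compos. Math. 148 (2012); arXiv:1010.3648.

[KT] S. Kuga, M. Tsuzuki, *An asymptotic formula of spectral average of central L-values on GSp(2) for square free levels*, arXiv:2410.03166.

[KWY] H. Kim, S. Wakatsuki, T. Yamauchi, *An equidistribution theorem for holomorphic Siegel modular forms for GSp₄*, arXiv:1604.02036.

[L] B. Liu, *On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet L-functions*, arXiv:2611.38136.

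[PSS] A. Pitale, A. Saha, R. Schmidt, *Local and global Maass relations (expanded version)*, arXiv:1401.3597.

[S] R. Schmidt, *Packet structure and paramodular forms*, Trans. Amer. Math. Soc. 370 (2018).

[T] Á. Tóth, *Symplectic Kloosterman sums*, Studia Sci. Math. Hungar. 50 (2013).

[W] F. Waibel, *Moments of spinor L-functions and symplectic Kloosterman sums*, arXiv:1805.11502.

[We] R. Weissauer, *Endoscopy for GSp(4) and the Cohomology of Siegel Modular Threefolds*, Lecture Notes in Math. 1968, Springer, 2009.

[Z] S. Zhao, *Weighted low-lying zeros of L-functions attached to Siegel modular forms*, arXiv:2403.19687.
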